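\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Df}{\mathsf{D}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\ha}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{f}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\Dg}{\mathcal{D}^1_{\mathfrak{g}}}
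\newcommand{\Wb}{\overline{W}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[Local cocycles of arbitrary degree]
{Local cocycles for algebras of Krichever--Novikov type:
arbitrary Lie algebras and arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ga$ be any finite-dimensional complex Lie algebra, and let $\Dg$ be the semi-direct sum of its multi-point Krichever--Novikov current algebra with the vector field algebra. The cohomology ring of $\Dg$ and its subring of local classes are determined in all degrees, in terms of the Hochschild homology of a truncated Weil algebra. Except for the sphere with two points, the ring of local classes depends only on $\ga$ and on the larger of the numbers of in-points and out-points. It agrees with the classical cohomology up to degree five, and this bound is sharp. For the current algebra itself all local two-cocycles are classified, without assuming reductivity or invariance under vector fields.
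\end{abstract}
\maketitle

\section{Introduction}

Affine Lie algebras, the Virasoro algebra and their semi-direct sums describe the symmetries of conformal field theory on the sphere. Their counterparts on a compact Riemann surface $M$ of genus $g$ are due to Krichever and Novikov \cite{KN} for two marked points, and to Schlichenmaier for any number of points, see \cite{Sbook}. One fixes disjoint sets $I$ and $O$ of $K\ge1$ and $L\ge1$ points and puts $X=M\setminus(I\cup O)$. Let $\A$ and $\L$ be the regular functions and vector fields on the affine curve $X$. A finite-dimensional Lie algebra $\ga$ gives the current algebra and the differential operator algebra
\[
\gb=\ga\otimes\A,\qquad \Dg=\gb\rtimes\L .
\]
The case $g=0$, $K=L=1$ is called \emph{classical}.

These algebras carry an almost-grading, which depends on $I$ and $O$. A cocycle is \emph{local} if it vanishes on homogeneous arguments whose total degree lies outside a fixed finite interval. The classes of local cocycles form $\H^*_{loc}$. In degree two they describe the almost-graded central extensions, which are the ones used in representation theory.

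For reductive $\ga$, Schlichenmaier \cite{Saff} determined $\H^2_{loc}(\Dg)$, and also those local two-cocycles of $\gb$ which are $\L$-invariant on the abelian summand. The answers do not depend on the surface or on the marked points. The non-reductive case was left open. Here both restrictions, reductivity and invariance, are removed. For $\Dg$ the restriction to degree two is removed as well.

The main result is the following. Let $W$ be the Weil algebra of $\ha=\ga\oplus\C$, divided by all products of two curvature generators. It is a finite-dimensional commutative differential graded algebra. Let $\HH(Y)$ be its Hochschild homology over a space $Y$, so that $\Hc_0:=\HH(S^1)$ is its ordinary Hochschild homology. A loop $c$ in $Y$ sends $\vartheta\in\Hc_0$ to an element $\vartheta(c)\in\HH(Y)$. Let $a,b,c$, respectively $c_1,\dots,c_\kappa$, be the circles of a bouquet, and set
\begin{equation}\label{E:Hk}
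\begin{aligned}
\Hc_1&=\{\vartheta\in\Hc_0\mid \vartheta(caba^{-1}b^{-1})=\vartheta(c)\},\\
\Hc_\kappa&=\{\vartheta\in\Hc_0\mid
\vartheta(c_1\cdots c_\kappa)\in\Hc_0(c_1)\cdots\Hc_0(c_\kappa)\},
\qquad\kappa\ge2.
\end{aligned}
\end{equation}
Here a product of subspaces means the span of the products. These subalgebras form a decreasing chain, and they are finite-dimensional in each degree. Theorems~\ref{T:all} and~\ref{T:local} give, for every $\ga$, isomorphisms of graded algebras
\begin{equation}\label{E:main}
\H^*(\Dg)\cong\HH(X),\qquad \H^*_{loc}(\Dg)\cong\Hc_\kappa,
\end{equation}
where $\kappa=0$ in the classical case and $\kappa=\max(K,L)$ otherwise. This has the following consequences.
\begin{enumerate}
\item $\H^2_{loc}(\Dg)$ is the space of symmetric invariant bilinear forms on $\ga\oplus\C$. The full space $\H^2(\Dg)$ is its tensor product with $\H_1(X,\C)$ (Corollary~\ref{C:two}).
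\item For $n\le5$ the space $\H^n_{loc}(\Dg)$ is independent of $(M,I,O)$, and there is a formula for its dimension (Theorem~\ref{T:low}). For semisimple $\ga$ the independence holds in all degrees (Proposition~\ref{P:ss}).
\item If $\ga\ne[\ga,\ga]$, the independence fails. In degree $6$ the classical case has more local classes than any other. In degree $13$ the two-point case of positive genus has more than any case with three or more points (Theorem~\ref{T:sharp}).
\end{enumerate}
I have no closed formula for $\dim\Hc_\kappa^n$ for general $\ga$ and large $n$. The current algebra $\gb$ by itself is treated only in degree two (Theorem~\ref{T:current}).

Let me describe the closest earlier work. The local two-cocycles of $\L$ and of $\D^1_\C$ were classified in \cite{Sloc}. All two-cocycles were determined for $\L$ by Skryabin \cite{Sk}, and for $\D^1_\C$ in genus zero in \cite{SN}. In the classical case, (1) is contained in a result of L\"u, You and Zhao \cite{LYZ}. The second cohomology of general current algebras, without a grading, was studied by Zusmanovich \cite{Zu} and by Neeb and Wagemann \cite{NW}. Theorem~\ref{T:current} is deduced from \cite{NW}.

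For $\ga=0$ the first isomorphism in \eqref{E:main} is the curve case of the theorem of Hennion and Kapranov \cite{HK}. The proof below uses, as theirs does, $D$-modules and the diagonal filtration of Gelfand and Fuks \cite{Fuks}. The truncated Weil algebra appears for the formal disc in the work of Khoroshkin \cite{Kh}. To control locality I need an explicit map on cochains. It is given by iterated integrals in the form used by Ginot, Tradler and Zeinalian \cite{GTZ}. The principal new result is the second isomorphism in \eqref{E:main}.

Section~\ref{S:setup} fixes the notation. Section~\ref{S:affine} deals with $\gb$. Section~\ref{S:diff}, which is independent of it, proves \eqref{E:main}. Examples and the sharpness statement are in Section~\ref{S:ex}. An appendix supplies a relative de Rham theorem.

\section{The multi-point algebras and their local cochains}\label{S:setup}

\subsection{Geometric set-up}
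Put $A=I\cup O$. Let $\F^\lambda$ be the space of meromorphic $\lambda$-differentials on $M$ with no poles in $X$. Thus $\A=\F^0$ and $\L=\F^{-1}$. The Lie derivative is written $e.f$. We abbreviate $\Dg=\gb\oplus\L$ to $\D$. Its bracket is
\[
[(u_1,e_1),(u_2,e_2)]=([u_1,u_2]+e_1.u_2-e_2.u_1,\ [e_1,e_2]).
\]
The same definition gives a Lie algebra $\D(X')$ for every smooth affine curve $X'$, connected or not. We write $\ga'=[\ga,\ga]$.

Cochains are alternating multilinear forms, with values in the trivial module $\C$ unless stated otherwise. No continuity is required. The differential is $\delta$, with $\delta\phi(a,b)=-\phi([a,b])$.

The separating cycle $C_S$ is the sum of small positive circles around the points of $I$. We put $\oint=\frac1{2\pi i}\int_{C_S}$. This is the sum of the residues at $I$, and also minus the sum of the residues at $O$.

\subsection{The almost-grading}
The homogeneous subspace $\F^\lambda_m$ is spanned by elements $f^\lambda_{m,p}$, $1\le p\le K$, and together these form a basis of $\F^\lambda$. Only two features of their construction \cite{Sloc,Sbook} are used. The first is the duality
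\[
\oint f^\lambda_{m,p}f^{1-\lambda}_{-n,r}=\delta_{mn}\delta_{pr}.
\]
The second is that there are numbers $b_P>0$ for $P\in A$, equal to $1$ on $I$, and for each $\lambda$ a constant $c$, such that
\[
\ord_Pf^\lambda_{m,p}\ge m-c\quad(P\in I),\qquad
\ord_Pf^\lambda_{m,p}\ge-b_Pm-c\quad(P\in O).
\]

Put $\D_m=(\ga\otimes\A_m)\oplus\L_m$. For $a=(u,e)\in\D$ and $Z\in\{I,O\}$ let
\[
v_Z(a)=\min_{P\in Z}\ b_P^{-1}\min(\ord_Pu,\ \ord_Pe-1).
\]
Then $v_Z([a,b])\ge v_Z(a)+v_Z(b)$. The coefficient of $f^\lambda_{m,p}$ in $f$ is $\oint ff^{1-\lambda}_{-m,p}$. It vanishes if the integrand has no pole in $I$, or no pole in $O$. After enlarging $c$ we therefore have
\begin{equation}\label{E:val}
\begin{gathered}
v_I\ge m-c\quad\text{and}\quad v_O\ge-m-c\quad\text{on }\D_m,\\
a\in\bigoplus_{v_I(a)-c\le m\le c-v_O(a)}\D_m\quad\text{for all }a\in\D .
\end{gathered}
\end{equation}

\subsection{Local and bounded cochains}
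\begin{definition}
An $n$-cochain $\gamma$ is \emph{local} if $\gamma(\D_{m_1},\dots,\D_{m_n})=0$ whenever $|m_1+\dots+m_n|$ is sufficiently large. The same definition applies to $\gb$. A cochain is \emph{bounded at $Z$} if $\gamma(a_1,\dots,a_n)=0$ whenever $\sum v_Z(a_i)$ is sufficiently large.
\end{definition}

The cochains bounded at $Z$ form a subcomplex $C_Z^*(\D)$ of $C^*(\D)$.

\begin{lemma}\label{L:MV}
A cohomology class of $\D$ is local if and only if it has a representative bounded at $I$ and a representative bounded at $O$.
\end{lemma}
\begin{proof}
By \eqref{E:val}, $C_I^*$ consists of the cochains which vanish in large positive total degree, and $C_O^*$ of those which vanish in large negative total degree. Hence $C_I^*\cap C_O^*$ is the space of local cochains. Cutting a cochain at total degree zero shows that $C_I^*+C_O^*=C^*$.

Suppose that $\gamma_I-\gamma_O=\delta\eta$ with cocycles $\gamma_Z\in C_Z^*$. Write $\eta=\eta_I-\eta_O$ with $\eta_Z\in C_Z^*$. Then $\gamma_I-\delta\eta_I=\gamma_O-\delta\eta_O$ is a local representative. The converse is clear.
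\end{proof}

\section{Affine algebras}\label{S:affine}

\subsection{All local two-cocycles}
Let $B=B(\ga)$ be the space of symmetric invariant bilinear forms on $\ga$. Each $\alpha\in B$ has a Koszul three-cocycle $\Gamma(\alpha)(x,y,z)=\alpha([x,y],z)$. Let $B_0=\ker\Gamma$, and let $B_{ex}$ consist of the $\alpha$ for which $\Gamma(\alpha)$ is a coboundary. Fix a complement $B_1$ of $B_0$ in $B$.

For $\alpha\in\A\otimes B_1$ and $\beta\in\F^1\otimes\Lambda^2\ga^*$ put
\[
\gamma_{\alpha,\beta}(x\otimes f,y\otimes h)
=\oint\bigl(\alpha(x,y)(f\,dh-h\,df)+fh\,\beta(x,y)\bigr).
\]
Computing the residues at $I$ and at $O$ shows that this form is local. Let $\Psi$ be the space of local antisymmetric bilinear forms $\psi$ on $(\ga/\ga')\otimes\A$ with $\psi(x\otimes f,y\otimes1)=\psi(y\otimes f,x\otimes1)$. They pull back to cocycles of $\gb$.

\begin{theorem}\label{T:current}
Let $\ga$ be any finite-dimensional Lie algebra. The local two-cocycles of $\gb$ are exactly the forms
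\[
\gamma_{\alpha,\beta}+\psi\qquad\text{with}\qquad
\delta\beta=\Gamma(d\alpha),\quad\psi\in\Psi .
\]
The triple $(\alpha,\beta,\psi)$ is unique. The cocycle is a coboundary if and only if $\alpha=0$, $\psi=0$ and $\beta\in\F^1\otimes\delta\ga^*$. In particular,
\[
\H^2_{loc}(\gb)\cong B/B_{ex}\ \oplus\ (\A\otimes B_{ex}/B_0)\ \oplus\
(\F^1\otimes\H^2(\ga))\ \oplus\ \Psi .
\]
\end{theorem}
\begin{proof}
Write a cocycle as $\gamma(x\otimes f,y\otimes h)=s(f,h)(x,y)+a(f,h)(x,y)$, where $s(f,h)$ is a symmetric and $a(f,h)$ an antisymmetric form on $\ga$. By \cite[Theorem~3.1 and Lemma~1.1]{NW}:
\begin{itemize}
\item $s(f,h)\in B$, and its $B_1$-component is $s_1(f,h)=\ell(f\,dh-h\,df)$ for a linear map $\ell:\F^1\to B_1$;
\item $a(f,h)-a(fh,1)$ vanishes on $\ga'\times\ga$.
\end{itemize}

Let $\gamma$ be local. If one argument is fixed, $\gamma$ vanishes on all but finitely many homogeneous subspaces in the other. By duality it is then given by pairing with a differential. Thus $a(f,1)=\oint f\beta$ for a unique $\beta$. For the same reason, and because
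$2\ell(f\,dh)=s_1(f,h)+s_1(1,fh)$,
each $h$ determines $\eta_h\in\F^1\otimes B_1$ with $\ell(f\,dh)=\oint f\eta_h$.

Since $X$ is smooth and affine, there are finitely many $e_j\in\L$ and $h_j\in\A$ with $\sum e_j.h_j=1$. Every $\omega\in\F^1$ equals $\sum\omega(e_j)\,dh_j$. Hence $\ell(\omega)=\oint\alpha\omega$ with $\alpha=\sum\eta_{h_j}(e_j)$. The two quoted facts now give $\gamma-\gamma_{\alpha,\beta}\in\Psi$. The triple is unique, because $s_1$ determines $\alpha$ and $a(\cdot,1)$ determines $\beta$.

Integration by parts gives
\[
\sum_{\mathrm{cyclic}}\gamma_{\alpha,\beta}([x_1,x_2]\otimes f_1f_2,\ x_3\otimes f_3)
=\oint f_1f_2f_3\,\bigl(\Gamma(d\alpha)-\delta\beta\bigr)(x_1,x_2,x_3).
\]
By duality this yields the stated cocycle condition.

A coboundary has $s=0$ and $a(f,h)=a(fh,1)$. So $\alpha=0$ and $\psi=0$. Moreover $\beta$ vanishes on the kernel of the bracket $\Lambda^2\ga\to\ga$, which means $\beta\in\F^1\otimes\delta\ga^*$. The converse is immediate. Finally, $\delta\beta=\Gamma(d\alpha)$ can be solved for $\beta$ exactly when the image of $\alpha$ in $\A\otimes B/B_{ex}$ is constant. This gives the formula for $\H^2_{loc}$.
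\end{proof}

\subsection{$\L$-invariant cocycles}
For these cocycles the answer of \cite{Saff} remains valid, by a short deduction from the abelian case.

\begin{proposition}
For every $\ga$, the local $\L$-invariant two-cocycles of $\gb$ are the forms $\alpha(x,y)\oint f\,dh$ with $\alpha\in B$. Distinct $\alpha$ give distinct classes.
\end{proposition}
\begin{proof}
Such a cocycle is also one for the vector space $\ga$ with the zero bracket. By the abelian case of \cite{Saff} it equals $\alpha(x,y)\oint f\,dh$ with $\alpha$ symmetric. The cocycle condition for $x\otimes f$, $y\otimes1$, $z\otimes h$ says that $\alpha$ is invariant. Conversely these forms are local $\L$-invariant cocycles \cite{Saff}. They are antisymmetric in $f,h$, whereas coboundaries are symmetric in $f,h$.
\end{proof}

\section{Algebras of differential operators}\label{S:diff}

Tensor products and compositions of graded maps follow the Koszul sign rule.

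\subsection{The divergence and the Weil algebra}\label{SS:weil}
By a \emph{divergence} on a smooth affine curve I mean a map $\dv:\L\to\A$ which is locally of the form $\dv e=(e.\omega)/\omega$, with $\omega$ a holomorphic differential without zeros. It is an algebraic differential operator of order one. In a local coordinate with $\omega=dz$ it is $e\mapsto e'$.

On our curve $X$ we make the following choice. As $|A|\ge2$, there are $\rho_P\in\C\setminus\Z$, $P\in A$, with sum $2g-2$. Put $\rho_P=0$ for $P\in X$. Take a meromorphic differential $\omega_0\ne0$, and a differential $\eta$ with at most simple poles and residue $\rho_P-\ord_P\omega_0$ at each $P\in M$. The branches of $\omega=\omega_0\exp\int\eta$ differ by constant factors, and they define a divergence.

Near $P\in A$, termwise integration gives a primitive $z^{\rho_P+1}h(z)$ of $\omega$ with $h$ holomorphic and $h(0)\ne0$. So there is a coordinate $z_P$ at $P$ in which $\omega$ is a constant multiple of $z_P^{\rho_P}dz_P$. In this coordinate
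\begin{equation}\label{E:divloc}
\dv e=e'+\rho_P\,e/z_P .
\end{equation}

Now consider any smooth affine curve with a divergence. Let $\ha=\ga\oplus\C$, with $\C$ central, and define
\[
\theta:\D\to\ha\otimes\A,\qquad\theta(u,e)=(u,\dv e).
\]
For $a_i=(u_i,e_i)$ we have
\begin{equation}\label{E:MC}
\theta[a_1,a_2]=[\theta a_1,\theta a_2]+e_1.\theta a_2-e_2.\theta a_1 .
\end{equation}

The Weil algebra $\Lambda\ha^*\otimes S\ha^*$ is the free commutative differential graded algebra on $\ha^*$ in degree one. If $\Theta$ is its tautological $\ha$-valued element, then $S\ha^*$ is generated by the components of the curvature $R=d\Theta+\frac12[\Theta,\Theta]$. Put
\[
W=(\Lambda\ha^*\otimes S\ha^*)/(\Lambda\ha^*\otimes S^{\ge2}\ha^*),
\qquad\Wb=W^{>0}.
\]
The Weil algebra has no cohomology in positive degrees. The ideal starts in degree four with $S^2\ha^*$, where its cocycles are the invariant forms. Therefore
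\begin{equation}\label{E:HW}
\H^1(W)=\H^2(W)=0,\qquad\H^3(W)\cong B(\ha).
\end{equation}
Here $\beta\in B(\ha)$ corresponds to the Chern--Simons element $\beta(\Theta,R)-\frac16\beta(\Theta,[\Theta,\Theta])$.

Let $\Omega^\bullet=(\A\to\F^1)$ be the de Rham algebra, with the \emph{trivial} action of $\D$. The total complex $C^*(\D;\Omega^\bullet)$ is a commutative differential graded algebra, and $\Theta\mapsto\theta$ maps the Weil algebra to it. In a local coordinate $z$ let $\epsilon$ be the one-cochain $(u,e)\mapsto e(z)$. By \eqref{E:MC},
\begin{equation}\label{E:curv}
R\longmapsto(dz-\epsilon)\wedge\theta' .
\end{equation}
Since $(dz-\epsilon)^2=0$, we obtain a homomorphism of differential graded algebras
\[
\ev:W\to C^*(\D;\Omega^\bullet).
\]

\subsection{Hochschild homology over a space}
I recall the construction from \cite{Pi,GTZ}. Let $Y_p$ be the set of singular $p$-simplices of a space $Y$. Form $\bigotimes_{s\in Y_p}W$, where almost all factors of a tensor are $1$. For varying $p$ this is a simplicial commutative differential graded algebra: a face map multiplies the entries of simplices which acquire the same face. Let $\CH(Y)$ be the direct sum total complex of normalized chains. It is graded by the internal degree minus $p$, and it carries the shuffle product. Its cohomology is $\HH(Y)$.

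Homotopic maps induce the same map on $\HH$. By the Eilenberg--Zilber theorem, $\HH$ takes finite disjoint unions to tensor products.

Let $Y$ be a manifold or a finite graph. Filter $\CH(Y)$ by the number of entries from $\Wb$. A $k$-tuple of simplices of $Y$ is a simplex $\sigma$ of $Y^k$. Hence this exhaustive filtration has $F_0=\C$ and
\begin{equation}\label{E:grCH}
F_k/F_{k-1}=\bigl(C_*(Y^k,\Delta)\otimes\Wb^{\otimes k}\bigr)_{\Sk}.
\end{equation}
Here $\Delta$ is the union of the diagonals $y_i=y_j$, and $C_*(\Delta)$ is spanned by the simplices lying in one of them. By Mayer--Vietoris, $C_*(\Delta)$ computes the homology of $\Delta$. Formula \eqref{E:grCH} shows that $\HH(Y)$ is unchanged if $W$ is replaced by a quasi-isomorphic augmented algebra. It also shows that on a manifold we may use smooth simplices, which we do.

For a smooth affine curve $X$ with a divergence define
\[
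\chi:\CH(X)\to C^*(\D(X)),\qquad
\sigma\otimes w_1\otimes\dots\otimes w_k\longmapsto
\int_\sigma\ev(w_1)\times\dots\times\ev(w_k).
\]
The integrand is the exterior product of the cochains, with values in forms on $X^k$. The map is compatible with coincidences of simplices because $\ev$ is multiplicative. It is a chain map by Stokes' theorem. It is multiplicative because the shuffles triangulate a product of two simplices.

\subsection{The full cohomology}
\begin{theorem}\label{T:all}
For every finite-dimensional $\ga$ and every smooth affine curve $X$ with a divergence, $\chi$ induces an isomorphism of graded algebras $\HH(X)\cong\H^*(\D(X))$.
\end{theorem}

Three lemmas prepare the proof. Let $\Df$ be the ring of algebraic differential operators on $X$. It has global dimension one \cite[Ch.~15]{MR}.

Let $\widetilde\Pc^n$, $n\ge1$, be the space of polydifferential operators $\D^{\otimes n}\to\A$. It is a left $\Df$-module by composition. The operators of order zero in the first argument form a projective $\A$-module $\widetilde\Pc_0^n$, and
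\begin{equation}\label{E:ind}
\widetilde\Pc^n=\Df\otimes_\A\widetilde\Pc_0^n .
\end{equation}
Indeed, in a local coordinate this says that $\C[\partial_1,\dots,\partial_n]$ is free over $\C[\partial_1+\dots+\partial_n]$ on the monomials in $\partial_2,\dots,\partial_n$. The alternating operators form a direct summand $\Pc^n$. So $\Pc=\bigoplus_{n\ge1}\Pc^n$, with the differential $\delta$ for trivial coefficients, is a complex of projective $\Df$-modules.

The differential operators $\Omega^\bullet\to\A$ form another complex $G$ of projective $\Df$-modules, in degrees $-1$ and $0$, with $G^0=\Df$.

\begin{lemma}\label{L:formal}
The map $G\otimes\Wb\to\Pc$, $q\otimes w\mapsto q\circ\ev(w)$, is a homotopy equivalence of complexes of $\Df$-modules.
\end{lemma}
\begin{proof}
Over a ring of global dimension one, an acyclic complex of projective modules is contractible. So it is enough to show that the map is a quasi-isomorphism. The differential $G^{-1}\to\Df$ is injective, and its image is a complement of $\A$. It therefore suffices to treat the $\A$-linear map $\A\otimes\Wb\to\Pc$.

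Give the $j$-th derivative of a current the weight $j$, and that of a vector field the weight $j-1$. The operators of total weight at most $r$ form a subcomplex $\Pc_{\le r}$. Because the operators are alternating, it is a bounded complex of finitely generated projective $\A$-modules. For $r\ge0$ it contains the image of $\A\otimes\Wb$. It suffices to show that $\A\otimes\Wb\to\Pc_{\le r}$ is a quasi-isomorphism on the fibre at each point of $X$.

Take a coordinate $z$ centred at the point, with $\dv e=e'$. The fibre of $\Pc$ is the complex of continuous cochains of positive degree of
\[
\mathfrak w=\ga[[z]]\rtimes\C[[z]]\partial_z=\prod_{j\ge-1}\mathfrak w_j .
\]
The weight grading is induced by the element $z\partial_z$. By Cartan's formula, every part of non-zero weight is acyclic. As $\dim\mathfrak w_{-1}=1$, the cochains of weight zero, including the constants, are
\[
\Lambda\mathfrak w_0^*\otimes\bigl(\C\oplus(\mathfrak w_{-1}^*\otimes\mathfrak w_1^*)\bigr).
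\]
Our map sends $\Theta$ to $(u(0),e'(0))$. By \eqref{E:curv} it sends $R$ to $-e(0)\wedge(u'(0),e''(0))$. So it identifies $\Wb$ with the weight zero part of the fibre.
\end{proof}

Let $E$ be a finitely generated projective module on an affine variety, and $E^*$ its full $\C$-linear dual. For a closed subset $\Sigma$ with ideal $J$, let $E^*_\Sigma$ be the space of linear forms which vanish on some $J^mE$. The module $E^*$ is injective. By Matlis' theorem \cite{Ma} it is a direct sum of injective hulls, each attached to a prime ideal $\mathfrak p$, and
\begin{equation}\label{E:matlis}
E^*_\Sigma\ \text{ is the sum of the summands with }\ \mathfrak p\supset J .
\end{equation}
Let $S=\A^{\otimes k}$ be the coordinate ring of $X^k$. Then $S^*$ and $Q_k=S^*/S^*_\Delta$ are right modules over $\Df_k=\Df^{\otimes k}$.

Filter $C^*(\D)$ as follows. Put $F_0=\C$, and let $F_k$ be spanned by $F_{k-1}$ and the cochains $\phi\circ(p_1\times\dots\times p_k)$ with $\phi\in S^*$ and $p_i\in\Pc$. These are subcomplexes.

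\begin{lemma}\label{L:diag}
This filtration is exhaustive, and the above formula induces an isomorphism
\[
\bigl(Q_k\otimes_{\Df_k}\Pc^{\otimes k}\bigr)_{\Sk}\cong F_k/F_{k-1}.
\]
\end{lemma}
\begin{proof}
Fix $n\ge1$ and regard $E=\D^{\otimes n}$ as a projective module on $X^n$. A partition $\pi$ of $\{1,\dots,n\}$ into $k$ blocks, of sizes $n_1,\dots,n_k$, defines a partial diagonal $X^\pi\cong X^k$. Let $J$ be its ideal. Let $S$ act on $E$ through the first variable of each block. Then $E/J^mE$ is finitely generated and projective over $S$. The union of the $S$-duals of these modules is $\bigotimes_i\widetilde\Pc_0^{n_i}$. With \eqref{E:ind} we find that composition gives
\[
E^*_{X^\pi}=S^*\otimes_S\bigotimes_i\widetilde\Pc_0^{n_i}
=S^*\otimes_{\Df_k}\bigotimes_i\widetilde\Pc^{n_i}.
\]
In the middle expression the second factor is projective. Hence the part supported on $\Delta\subset X^\pi$ is obtained by replacing $S^*$ with $S^*_\Delta$.

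Let $\Sigma_k\subset X^n$ be the set of points with at most $k$ distinct coordinates. We have $X^\pi\cap\Sigma_{k-1}=\Delta$. The partial diagonals of two distinct partitions with $k$ blocks meet inside $\Sigma_{k-1}$. So \eqref{E:matlis} gives
\[
E^*_{\Sigma_k}/E^*_{\Sigma_{k-1}}
=\bigoplus_{\pi}\ Q_k\otimes_{\Df_k}\bigotimes_i\widetilde\Pc^{n_i},
\]
where $\pi$ runs over the partitions with $k$ blocks. Now take the parts which are alternating in the $n$ arguments. By induction on $k$, the alternating part of $E^*_{\Sigma_k}$ is $F_kC^n$, and we get the stated isomorphism. Since $\Sigma_n=X^n$, we have $F_nC^n=C^n$.
\end{proof}

The last lemma is proved in the appendix.

\begin{lemma}\label{L:dR}
Let $E$ be the algebraic de Rham complex of $X^k$. Integration is a quasi-isomorphism $C_*(X^k,\Delta)\to E^*/E^*_\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:all}]
Let $E=(\Omega^\bullet)^{\otimes k}$ be as in Lemma~\ref{L:dR}. Composition identifies $S^*\otimes_{\Df_k}G^{\otimes k}$ with $E^*$, and $Q_k\otimes_{\Df_k}G^{\otimes k}$ with $E^*/E^*_\Delta$. Hence $\chi$ preserves the filtrations. On the $k$-th quotients it is obtained by taking $\Sk$-coinvariants in
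\[
C_*(X^k,\Delta)\otimes\Wb^{\otimes k}\longrightarrow
Q_k\otimes_{\Df_k}(G\otimes\Wb)^{\otimes k}\longrightarrow
Q_k\otimes_{\Df_k}\Pc^{\otimes k}.
\]
The first arrow is a quasi-isomorphism by Lemma~\ref{L:dR}. The second is a homotopy equivalence by Lemma~\ref{L:formal}. So $\chi$ is a quasi-isomorphism on each $F_k$, by induction. Both filtrations are exhaustive, and the theorem follows.
\end{proof}

\subsection{Bounded classes}
We return to $X=M\setminus A$ with the divergence \eqref{E:divloc}. For $Z\in\{I,O\}$ let $U_Z$ be the union of small punctured discs $0<|z_P|<\varepsilon$, $P\in Z$. Let $N_Z$ be the image of $\HH(U_Z)$ in $\HH(X)$.

\begin{proposition}\label{P:bounded}
The classes of $\D$ with a representative bounded at $Z$ are exactly those in $\chi(N_Z)$.
\end{proposition}
\begin{proof}
Let $X_Z$ be a disjoint union of copies of $\C^*$ with coordinates $z_P$, $P\in Z$. Formula \eqref{E:divloc} defines a divergence on $X_Z$. The inclusion $U_Z\subset X_Z$ is a homotopy equivalence.

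Consider the algebra of formal Laurent series currents and vector fields at the points of $Z$. It contains $\D(X_Z)$ as a dense subalgebra. By Riemann--Roch $\D$ is dense too, since poles are allowed at a point outside $Z$. A cochain bounded at $Z$ on a dense subalgebra has a unique bounded extension. This gives an isomorphism of complexes
\begin{equation}\label{E:transport}
C_Z^*(\D)\cong C_Z^*(\D(X_Z)).
\end{equation}

The elements $z_P\partial_{z_P}$ grade $\D(X_Z)$ by $\Z^Z$. The complex $C^*(\D(X_Z))$ is the product of its components of weight $\nu\in\Z^Z$. A cochain is bounded if and only if its components vanish for large $\sum\nu_P/b_P$. Each component with $\nu\ne0$ is contractible by Cartan's formula. The contractions preserve $\nu$, and hence boundedness. Therefore
\begin{equation}\label{E:incl}
C_Z^*(\D(X_Z))\subset C^*(\D(X_Z))\quad\text{is a quasi-isomorphism.}
\end{equation}

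Let $\xi\in\CH(U_Z)$ be a cycle. The formula for $\chi(\xi)$ defines a cocycle on all holomorphic currents and vector fields on $U_Z$. It is continuous for uniform convergence on compact sets. Let $\overline\chi(\xi)$ be its average over the independent rotations of the discs. The rotations are generated by the elements $iz_P\partial_{z_P}$, so integrating Cartan's formula shows that $\overline\chi(\xi)$ is cohomologous to $\chi(\xi)$. Expanding the arguments in Laurent series shows that $\overline\chi(\xi)$ vanishes on meromorphic $a_i$ with $\sum v_Z(a_i)>0$. Its restrictions to $\D$ and $\D(X_Z)$ are thus bounded, and they correspond under \eqref{E:transport}. In particular every class in $\chi(N_Z)$ has a bounded representative.

Conversely, let $\gamma$ be a cocycle of $\D$ bounded at $Z$. Transport it to $\D(X_Z)$. By Theorem~\ref{T:all} for $X_Z$, it is cohomologous there to some $\overline\chi(\xi)$. By \eqref{E:incl} the difference is the coboundary of a bounded cochain. Transporting back, $\gamma$ is cohomologous on $\D$ to $\overline\chi(\xi)$, and hence to $\chi(\xi)$.
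\end{proof}

\subsection{Local classes}
The element $\vartheta(c)$ depends only on the conjugacy class of $c$ in the fundamental group. Every homomorphism of free groups is induced by a map of bouquets. So an identity between such elements remains true when words are substituted for the free generators. The constant loop is denoted by $1$.

The spaces \eqref{E:Hk} are subalgebras, since each $\vartheta\mapsto\vartheta(c)$ is multiplicative. They satisfy
\[
\Hc_0\supset\Hc_1\supset\Hc_2\supset\cdots .
\]
Indeed, for $\kappa\ge2$ the substitution $c_{\kappa+1}=1$ gives $\Hc_{\kappa+1}\subset\Hc_\kappa$. If $\vartheta\in\Hc_2$, then $\vartheta(c_1c_2)=\vartheta(c_1bc_2b^{-1})$. Substituting $c_1=ca$ and $c_2=a^{-1}$ gives $\vartheta\in\Hc_1$.

The group $\pi_1(X)$ is generated by positive loops $c_1,\dots,c_K$ around the in-points, negative loops $d_1,\dots,d_L$ around the out-points, and loops $a_i,b_i$, $1\le i\le g$. With $c=c_1\cdots c_K$ and $d=d_1\cdots d_L$, the only relation is
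\[
d=c\,\prod_{i=1}^g a_ib_ia_i^{-1}b_i^{-1}.
\]
The loop $c$ is homologous to $C_S$.

\begin{theorem}\label{T:local}
Let $\ga$ be any finite-dimensional Lie algebra. Put $\kappa=0$ in the classical case and $\kappa=\max(K,L)$ otherwise. Then $\vartheta\mapsto\chi(\vartheta(c))$ is an isomorphism of graded algebras
\[
\Hc_\kappa\cong\H^*_{loc}(\Dg).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{L:MV}, Theorem~\ref{T:all} and Proposition~\ref{P:bounded}, $\chi$ identifies $N_I\cap N_O$ with $\H^*_{loc}(\D)$. Here
\[
N_I=\Hc_0(c_1)\cdots\Hc_0(c_K),\qquad N_O=\Hc_0(d_1)\cdots\Hc_0(d_L).
\]
Let $p:\pi_1(X)\to\pi_1(S^1)$ send $c_1$ and $d_1$ to the generator and kill the other generators. Then $p_*\vartheta(c)=p_*\vartheta(d)=\vartheta$. In particular $\vartheta\mapsto\vartheta(c)$ is injective. In the classical case $N_I=N_O=\Hc_0(c)$, and we are done. Assume from now on that $\kappa\ge1$.

Let $\vartheta\in\Hc_\kappa$. Then $\vartheta(c)\in N_I$: this is trivial if $K=1$, and follows from $\vartheta\in\Hc_K$ otherwise. Likewise $\vartheta(d)\in N_O$. Since $\vartheta\in\Hc_1$, we have $\vartheta(c)=\vartheta(d)$. So $\vartheta(c)\in N_I\cap N_O$.

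Conversely, let $\xi\in N_I\cap N_O$. Let $r$ be the retraction of $\pi_1(X)$ onto the free group on $c_1,\dots,c_K$ which sends $d_1$ to $c$ and kills $d_2,\dots,d_L$ and all $a_i,b_i$. It fixes $N_I$ pointwise. It maps $N_O$ into $\Hc_0(c)$, because $\Hc_0(1)\subset\Hc_0(c)$. Hence $\xi=r_*\xi=\vartheta(c)$ for some $\vartheta$, and necessarily $\vartheta=p_*\xi$. Exchanging $I$ and $O$ gives $\xi=\vartheta(d)$ with the same $\vartheta$.

If $K\ge2$, applying $r$ to the relation $\vartheta(c)\in N_I$ gives $\vartheta\in\Hc_K$. In the same way $\vartheta\in\Hc_L$ if $L\ge2$. If $K=L=1$, then $g\ge1$. Killing $a_i,b_i$ for $i\ge2$ in the relation $\vartheta(c)=\vartheta(d)$ gives $\vartheta\in\Hc_1$.
\end{proof}

\subsection{Low degrees}
We have $F_1\CH(Y)=\C\oplus(C_*(Y)\otimes\Wb)$. So classes $C\in\H_*(Y)$ and $w\in\H^*(\Wb)$ define a class $\langle C,w\rangle\in\HH(Y)$. For $Y=S^1$ these classes lie in every $\Hc_\kappa$, because the homology class of a product of loops is the sum of their classes. Put $w_n=\dim\H^n(W)$.

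\begin{theorem}\label{T:low}
Each $\H^n(\Dg)$ is finite-dimensional, and $\H^1(\Dg)=0$. For $n\le5$ we have $\Hc_\kappa^n=\Hc_0^n$ for all $\kappa$. For every $(M,I,O)$,
\[
\dim\H^n_{loc}(\Dg)=
\begin{cases}
w_3,&n=2,\\
w_3+w_4,&n=3,\\
w_4+w_5+\binom{w_3+1}2,&n=4,\\
w_5+w_6+\binom{w_3+1}2+w_3w_4,&n=5.
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $Y$ have the homotopy type of a finite graph. Then $\H_j(Y^k,\Delta)$ is finite-dimensional, and zero for $j>k$. By \eqref{E:HW}, the cohomology of \eqref{E:grCH} is finite-dimensional and lies in degrees $\ge2k$. This gives the first assertion. It also shows that only $k\le2$ contributes in degrees $\le5$.

Let $Y=S^1$. The diagonal is a retract of $Y^2$, so $\H_*(Y^2)\to\H_*(Y^2,\Delta)$ is onto. The cohomology of \eqref{E:grCH} for $k=1,2$ is therefore spanned by the leading terms of the classes $\langle C,w\rangle$ and of products of two of them. Hence a non-zero differential in the spectral sequence must start at $k\ge3$, in degree at least six. In degrees $\le5$ the spectral sequence thus degenerates, and $\Hc_0$ is spanned there by products of classes $\langle C,w\rangle$. These lie in all $\Hc_\kappa$.

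The term $k=1$ has dimension $w_n+w_{n+1}$ in degree $n$. The homology of $(Y^2,\Delta)$ is one-dimensional in degrees $1$ and $2$, and zero otherwise. The transposition acts by $-1$ in both degrees. So $k=2$ contributes $S^2\H^3(W)$ in degree four, and $S^2\H^3(W)\oplus(\H^3(W)\otimes\H^4(W))$ in degree five.
\end{proof}

\begin{corollary}\label{C:two}
For a one-cycle $C$ in $X$ and $\beta\in B(\ha)$ put
\[
\gamma_{C,\beta}(a_1,a_2)=\int_C\beta(\theta a_1,d\theta a_2).
\]
These cocycles give an isomorphism $\H_1(X,\C)\otimes B(\ha)\cong\H^2(\Dg)$. The local classes correspond to $[C_S]\otimes B(\ha)$. Thus
\begin{align*}
\dim\H^2_{loc}(\Dg)&=\dim B(\ga)+\dim\ga/\ga'+1,\\
\dim\H^2(\Dg)&=(2g+K+L-1)\dim\H^2_{loc}(\Dg).
\end{align*}
\end{corollary}
\begin{proof}
By the degree bound in the last proof, $\HH^2(X)=\H_1(X)\otimes\H^3(W)$. Let $w$ be the Chern--Simons element of $\beta$. By \eqref{E:curv}, the part of $\ev(w)$ with values in $\F^1$ is $\beta(\theta,d\theta)$. So $\chi\langle C,w\rangle=\pm2\gamma_{C,\beta}$. Now apply Theorems~\ref{T:local} and~\ref{T:low}, and use $B(\ha)=B(\ga)\oplus(\ga/\ga')^*\oplus\C$.
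\end{proof}

The three summands of $B(\ha)$ give the current, mixing and vector field cocycles. For reductive $\ga$ we recover the dimension found in \cite{Saff}.

\section{Examples: semisimple and non-perfect Lie algebras}\label{S:ex}

\subsection{The semisimple case}
\begin{proposition}\label{P:ss}
Let $\ga$ be semisimple or zero, with exponents $m_1,\dots,m_l$, and put $m_0=1$. For every $(M,I,O)$, the ring $\H^*_{loc}(\Dg)$ is the free graded-commutative algebra on generators of degrees $2m_i$ and $2m_i+1$, $0\le i\le l$.
\end{proposition}
\begin{proof}
The ideal of $W$ generated by the $\ga$-components of $R$ is a shift of $C^*(\ha;\ga^*)$. It is acyclic by Whitehead's vanishing theorem. The quotient is the tensor product of $C^*(\ga)$ with the truncated Weil algebra of $\C$, which has the cohomology of $S^3$. So $W$ is quasi-isomorphic to an exterior algebra on generators $x_i$ of degree $2m_i+1$. By the Hochschild--Kostant--Rosenberg theorem, $\Hc_0$ is free on the classes $\langle\mathrm{pt},x_i\rangle$ and $\langle S^1,x_i\rangle$. These lie in every $\Hc_\kappa$.
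\end{proof}

For $\ga=0$ this says that $\H^n_{loc}(\L)$ is one-dimensional for every $n\ne1$. It extends the uniqueness of the local Virasoro class to all degrees.

\subsection{$\C$ and $\mathfrak{gl}(r)$}\label{SS:gl}
Let $\ga=\C$. Then $W$ is generated by $\Theta_1,\Theta_2$ and $R_i=d\Theta_i$. The elements
\[
1,\quad\Theta_1R_1,\quad\Theta_1R_2+\Theta_2R_1,\quad\Theta_2R_2,\quad
\Theta_1\Theta_2R_1,\quad\Theta_1\Theta_2R_2
\]
span a quasi-isomorphic subalgebra with zero differential. It is the cohomology ring of a wedge of three $3$-spheres and two $4$-spheres. So the dimensions of $\H^n_{loc}(\D^1_\C)$ for $n=2,3,4,5$ are $3,5,8,12$.

For $\ga=\mathfrak{gl}(r)$ the argument of Proposition~\ref{P:ss} shows that this ring has to be tensored with $\H^*(\mathfrak{sl}(r))$. For $r\ge3$ we get $(w_3,w_4,w_5,w_6)=(4,2,1,3)$, and the dimensions are $4,6,13,22$.

\subsection{Dependence on the geometric situation}
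\begin{theorem}\label{T:sharp}
If $\ga\ne[\ga,\ga]$, then $\Hc_1^6\ne\Hc_0^6$ and $\Hc_2^{13}\ne\Hc_1^{13}$.
\end{theorem}
\begin{proof}
The Lie algebra $\C$ is a retract of $\ga$. The algebra $W$ is functorial in $\ga$, and the $\Hc_\kappa$ are functorial in $W$. So it suffices to prove each inequality for a retract. By Section~\ref{SS:gl} we may replace $W$ by $\H^*(Y_0)$, where $Y_0$ is a wedge of two or three $3$-spheres. This space is formal and $2$-connected. Hence $\HH(Y)\cong\H^*(\Map(Y,Y_0))$, naturally in the finite graph $Y$ \cite{GTZ}.

Write $\H_*(\Omega Y_0)=T$ for the tensor algebra on a space $V$ of primitive elements of degree two. It is the enveloping algebra of the free Lie algebra $\fa=\bigoplus\fa_j$ on $V$. If $Y$ is a bouquet of $r$ circles, then $\Map(Y,Y_0)$ fibres over $Y_0$ with fibre $(\Omega Y_0)^r$, on which $\Omega Y_0$ acts by conjugation. The Wang differential is thus the adjoint action $V\otimes T^{\otimes r}\to T^{\otimes r}$. Its cokernel $\H_0(\fa,T^{\otimes r})$ is the even homology of $\Map(Y,Y_0)$. Its kernel $\H_1(\fa,T^{\otimes r})$ is the odd homology. A word in the $r$ generators acts through the corresponding Hopf algebra operation $T^{\otimes r}\to T$; compare \cite{TW}.

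\emph{Degree $6$.} Let $V$ have the basis $x,y,z$. The word $caba^{-1}b^{-1}$ sends $x\otimes y\otimes z$ to $x[y,z]$, which is non-zero in $\H_0(\fa,T)=T/[T,T]$. The word $c$ sends it to zero. A linear form which does not vanish on $x[y,z]$ therefore lies in $\Hc_0^6\setminus\Hc_1^6$.

\emph{Degree $13$.} Let $V$ have the basis $x,y$, and put $w=[x,y]$. Identify $T$ with $S\fa$ by symmetrization. For a module $N$ graded by word length, let $\H_1(\fa,N)_j$ be the kernel of $V\otimes N_{j-1}\to N_j$. Homological degree $13$ corresponds to $j=6$. Since $[w,w^2]=0$, the element
\[
\zeta=x\otimes[y,w^2]-y\otimes[x,w^2]
\]
lies in $\H_1(\fa,S^2\fa)_6$, and it is non-zero. Choose a linear form $\vartheta$ on $\H_1(\fa,T)$ which factors through the projection to $\H_1(\fa,S^2\fa)_6$ and has $\vartheta(\zeta)\ne0$.

We first show that $\vartheta\notin\Hc_2$. The embedding $S^2\fa\subset\fa\otimes\fa\subset T\otimes T$ lifts $\zeta$ to a class $\tilde\zeta$, which the word $c_1c_2$ sends to $\zeta$. The restriction from the bouquet to its two circles covers the diagonal $Y_0\to Y_0\times Y_0$. On odd homology it is therefore the map $\H_1(\fa,T\otimes T)\to\H_1(\fa\oplus\fa,T\otimes T)$ induced by the diagonal of $\fa$. It sends $\tilde\zeta$ into
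\[
(\H_1(\fa,\fa)_5\otimes V)\oplus(V\otimes\H_1(\fa,\fa)_5).
\]
This space is zero, because $V\otimes\fa_4\to\fa_5$ is a surjection between spaces of dimension six. So every element of $\Hc_0(c_1)\Hc_0(c_2)$ vanishes on $\tilde\zeta$, whereas $\vartheta(c_1c_2)$ does not.

It remains to show that $\vartheta\in\Hc_1$. The word $caba^{-1}b^{-1}$ sends the formal series $e^{u_1}\otimes e^{u_2}\otimes e^{u_3}$ to $e^{u_1+q}$. Here $q$ is a universal Lie series in the $u_i\in\fa$ without linear term. The word $c$ sends the same series to $e^{u_1}$. The $S^2\fa$-components differ by $(u_1+q/2)\cdot q$. Write $q$ as a sum of brackets and polarize. This shows that the difference of the two maps $T^{\otimes3}\to S^2\fa$ factors, as a graded map of $\fa$-modules, through
\[
\mu:\fa^{\otimes3}\to S^2\fa,\qquad\mu(u_1,u_2,u_3)=u_1\cdot[u_2,u_3].
\]
It suffices to prove that $\mu$ induces zero on $\H_1(\fa,\fa^{\otimes3})_6$.

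For every module $N$, the action map $\fa\otimes N\to N$ induces zero on $\H_1$. To see this, write $N$ as a free module modulo a submodule $N'$. The connecting map embeds $\H_1(\fa,N)$ in $\H_0(\fa,N')$ and commutes with the action maps, and these are zero on $\H_0$.

Now $\mu$ is antisymmetric in $u_2,u_3$, and $\mu(u_1,u_2,u_3)+\mu(u_3,u_2,u_1)$ is the action of $u_2$ on $u_1\cdot u_3$. So the map induced on $\H_1$ is totally antisymmetric, and it factors through $\H_1(\fa,\Lambda^3\fa)_6$. We have $(\Lambda^3\fa)_5=x\wedge y\wedge\fa_3$. The action sends $v\otimes(x\wedge y\wedge u)$ to
\[
v\wedge w\wedge u+x\wedge y\wedge[v,u].
\]
The first term shows that this map is injective on $V\otimes(\Lambda^3\fa)_5$. Hence $\H_1(\fa,\Lambda^3\fa)_6=0$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{L:dR}}

The argument follows Hartshorne's treatment of the de Rham cohomology of singular varieties \cite{Ha}. Let $\Sigma\subset X^k$ be a union of partial diagonals, where $X^k$ itself counts as one. Let $C_*(\Sigma)$ be spanned by the smooth simplices which lie in one of them. We show that integration $C_*(\Sigma)\to E^*_\Sigma$ is a quasi-isomorphism. The lemma then follows from the cases $\Sigma=\Delta$ and $\Sigma=X^k$.

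Let $\Sigma$ be a single partial diagonal, with ideal $J\subset S$. Then $E^*_\Sigma$ is the union of the duals of the complexes
\[
E/(J^mE+dJ^m\wedge E)=\Omega^\bullet_{S/J^m}.
\]
Since $\Sigma$ is smooth and affine, $S/J^m$ is isomorphic to the symmetric algebra of $J/J^2$ over $S/J$, modulo the terms of degree $\ge m$. The Euler derivation contracts the part of positive degree of its de Rham complex. So restriction $\Omega^\bullet_{S/J^m}\to\Omega^\bullet_{S/J}$ is a quasi-isomorphism. By Grothendieck's theorem \cite{Gr}, integration is a perfect pairing between the cohomology of $\Omega^\bullet_{S/J}$ and the finite-dimensional space $\H_*(\Sigma,\C)$. This proves the claim for one partial diagonal.

In general write $\Sigma=\Sigma'\cup\Sigma''$, where $\Sigma'$ is one of the partial diagonals and $\Sigma''$ is the union of the others. Then $\Sigma'\cap\Sigma''$ is also a union of fewer partial diagonals. By \eqref{E:matlis} the sequence
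\[
0\to E^*_{\Sigma'\cap\Sigma''}\to E^*_{\Sigma'}\oplus E^*_{\Sigma''}\to E^*_\Sigma\to0
\]
is exact. The corresponding sequence for $C_*$ is exact by definition. Induction on the number of partial diagonals and the five lemma finish the proof.\qed

\begin{thebibliography}{99}

\bibitem{Fuks} D.~B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{GTZ} G.~Ginot, T.~Tradler and M.~Zeinalian, \emph{A Chen model for mapping spaces and the surface product}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 811--881.

\bibitem{Gr} A.~Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem{Ha} R.~Hartshorne, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 5--99.

\bibitem{HK} B.~Hennion and M.~Kapranov, \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, J. Amer. Math. Soc. \textbf{36} (2023), arXiv:1811.05032.

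\bibitem{Kh} A.~S. Khoroshkin, \emph{Lie algebra of formal vector fields extended by formal $\mathfrak g$-valued functions}, J. Math. Sci. (N.Y.) \textbf{143} (2007).

\bibitem{KN} I.~M. Krichever and S.~P. Novikov, \emph{Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons}, Funct. Anal. Appl. \textbf{21} (1987), 126--142.

\bibitem{LYZ} R.~L\"u, X.~You and K.~Zhao, \emph{$(d,\sigma)$-twisted affine-Virasoro superalgebras}, arXiv:2507.00349.

\bibitem{Ma} E.~Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. \textbf{8} (1958), 511--528.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

\bibitem{NW} K.-H. Neeb and F.~Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. \textbf{60} (2008), 892--922, arXiv:math/0511260.

\bibitem{Pi} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{33} (2000), 151--179.

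\bibitem{Sloc} M.~Schlichenmaier, \emph{Local cocycles and central extensions for multi-point algebras of Krichever--Novikov type}, J. Reine Angew. Math. \textbf{559} (2003), 53--94, arXiv:math/0112116.

\bibitem{Saff} M.~Schlichenmaier, \emph{Higher genus affine algebras of Krichever--Novikov type}, Moscow Math. J. \textbf{3} (2003), 1395--1427, arXiv:math/0210360.

\bibitem{Sbook} M.~Schlichenmaier, \emph{Krichever--Novikov type algebras. Theory and applications}, De Gruyter, Berlin, 2014.

\bibitem{SN} M.~Schlichenmaier, \emph{$N$-point Virasoro algebras are multi-point Krichever--Novikov type algebras}, Comm. Algebra \textbf{45} (2017), arXiv:1505.00736.

\bibitem{Sk} S.~Skryabin, \emph{Degree one cohomology for the Lie algebras of derivations}, Lobachevskii J. Math. \textbf{14} (2004).

\bibitem{TW} V.~Turchin and T.~Willwacher, \emph{Hochschild--Pirashvili homology on suspensions and representations of $\mathrm{Out}(F_n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

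\bibitem{Zu} P.~Zusmanovich, \emph{The second homology group of current Lie algebras}, Ast\'erisque \textbf{226} (1994), 435--452.

\end{thebibliography}
\end{document}
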